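\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isl}[1]{\langle #1\rangle}

\begin{document}

\title{Empty Monochromatic Simplices for Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every dimension $d\geq3$ and every number $k$ of colors, each sufficiently large $k$-colored point set in general position in $\R^d$ spans an empty monochromatic $d$-simplex, and in fact linearly many. This confirms a conjecture of Aichholzer, Fabila-Monroy, Hackl, Huemer and Urrutia, who proved it for $k\leq d+1$. In the plane the statement fails already for three colors.

The proof does not use triangulations. It locates two very flat layers of points that face each other across an empty region, and finds a tetrahedron with one edge in each layer.
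\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $n$ points in $\R^d$ in \emph{general position}, meaning that any $d+1$ or fewer of them are affinely independent. A $d$-simplex with vertices in $S$ is \emph{empty} if its interior contains no point of $S$. When the points are colored, the simplex is \emph{monochromatic} if all its vertices have the same color. We regard the dimension $d$ and the number $k$ of colors as constants.

Without colors, $S$ always spans $\Omega(n^d)$ empty simplices~\cite{KM}, and this order is attained by random sets~\cite{BF}. Devillers, Hurtado, K\'arolyi and Seara~\cite{DHKS} began the study of the colored problem. They found arbitrarily large $3$-colored planar sets with no empty monochromatic triangle. With two colors there are $\Omega(n^{5/4})$ such triangles~\cite{triangles}, a bound that Pach and T\'oth~\cite{PT} raised to $\Omega(n^{4/3})$. For more colors, recent work in the plane allows a few interior points; see~\cite{BDIMS}.

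Space behaves differently. Urrutia~\cite{Urrutia} showed that four colors cannot prevent an empty monochromatic tetrahedron in $\R^3$. Aichholzer, Fabila-Monroy, Hackl, Huemer and Urrutia~\cite{AFHHU} extended this to $d+1$ colors in $\R^d$, and proved the bounds in Table~\ref{tab:results}. They conjectured that for $d\geq3$ no fixed number of colors is enough~\cite[Conjecture~1]{AFHHU}. We know of no published case of this conjecture with $k\geq d+2$.

Two natural approaches run into obstacles. The method of~\cite{Urrutia,AFHHU} triangulates the largest color class with more simplices than the other points can fill. For arbitrary $k$ it would need triangulations of superlinear size, whose existence is an open problem~\cite{AFHHU,Brass}. One might instead look for a large empty convex polytope and apply the pigeonhole principle to its vertices, but such polytopes need not exist~\cite{Horton,Valtr,BCH}. We prove the conjecture by a different route.

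\begin{theorem}\label{thm:main}
For all $d\geq3$ and $k\geq1$ there is a number $n_0(d,k)$ such that every $k$-colored set of $n\geq n_0(d,k)$ points in general position in $\R^d$ spans an empty monochromatic $d$-simplex. In fact it spans at least $\lfloor n/n_0(d,k)\rfloor$ of them.
\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{r|c|c}
 & $d=2$ & $d\geq3$\\ \hline
\rule{0pt}{3ex}$k=2$ & $\Omega(n^{4/3})$ \cite{PT} & $\Omega(n^{d-2/3})$ \cite{AFHHU}\\
$3\leq k\leq d$ & --- & $\Omega(n^{d-k+1+2^{-d}})$ \cite{AFHHU}\\
$k=d+1$ & none \cite{DHKS} & $\Omega(n)$ \cite{Urrutia,AFHHU}\\
$k\geq d+2$ & none \cite{DHKS} & $\Omega(n)$ (Theorem~\ref{thm:main})
\end{tabular}
\caption{Guaranteed number of empty monochromatic $d$-simplices. In the last entry, even the existence of one simplex was open.}
\label{tab:results}
\end{table}

Theorem~\ref{thm:main} follows by induction on $k$ from a statement about a single color. An \emph{island} of $S$ is the intersection of $S$ with a convex set.

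\begin{theorem}\label{thm:red}
Fix $d\geq3$ and $m\geq1$. Let $S$ be a set of $n$ points in general position in $\R^d$, some of them red, such that every island with at least $m$ points contains a red point. If $n$ is sufficiently large, then $S$ spans $\Omega(n^{d-2})$ empty $d$-simplices with red vertices.
\end{theorem}

The heart of the matter is the case $d=3$. We first project to the plane and find an island made of two flat layers, one of which has many well separated points. This part does not involve colors. Its first step adapts the inductive argument of Solan, Solomon and Weiss~\cite{SSW}, who showed that a set meeting all convex bodies of unit volume has arbitrarily many points in ellipsoids of arbitrarily small volume. Our sets satisfy no density hypothesis, and most of the work goes into sets that are clustered at many scales. We then return to space and control the third coordinate. Fans of tetrahedra around an edge, and the reduction of the dimension by central projection, are used as in~\cite{AFHHU}. Pairs of sets that look small from each other also appear in Horton's construction~\cite{Horton} and in the mutually avoiding sets of Aronov et al.~\cite{Aronov}.

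Section~\ref{sec:prelim} fixes the language. Section~\ref{sec:plane} proves the planar Layer Theorem. Section~\ref{sec:space} shows how the absence of empty red tetrahedra restricts layers in space, and Section~\ref{sec:ems} derives Theorems~\ref{thm:main} and~\ref{thm:red}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Islands and Charts}

For $X\subseteq S$ we write $\isl{X}=S\cap\Conv(X)$ for the smallest island containing $X$. An island of an island is an island. A simplex spanned by an island is empty in that island exactly when it is empty in $S$. An island with at least $jm$ points can be cut by parallel hyperplanes into $j$ islands with at least $m$ points each.

A \emph{chart} for an island is a system of coordinates $(f_1/f_0,\dots,f_d/f_0)$, where $f_0,\dots,f_d$ are linearly independent affine functions and $f_0>0$ on the convex hull of the island. Passing to a chart is a projective transformation that preserves segments in this hull. It therefore preserves islands, emptiness and general position. A chart of a chart is again a chart. Once a chart is chosen, words such as ``affine'' and ``distance'' refer to it.

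\subsection{Ultrapowers}

Our arguments compare many quantities of different orders of magnitude. To avoid long hierarchies of constants we work in an ultrapower of $\R$; see~\cite{Goldblatt}. A sequence of counterexamples of growing size becomes one hyperfinite counterexample, to which all elementary facts about finite sets transfer.

A number is \emph{limited} if its absolute value is below some standard integer. We write $u\approx v$ if $u-v$ is infinitesimal. An internal point set is \emph{light} if its cardinality is limited, and \emph{heavy} otherwise. A region is called light or heavy according to the points it contains. In arguments inside the ultrapower, ``finitely many'' always means a standard number. Thus a heavy set that is split into finitely many parts has a heavy part. We use two further principles.
\begin{itemize}
\item \emph{Overspill:} an internal property of all standard positive integers holds for some unlimited integer.
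\item \emph{Saturation:} a decreasing sequence of nonempty internal sets, indexed by the standard positive integers, has a common element.
\end{itemize}

The following form of the pigeonhole principle will be used repeatedly.

\begin{lemma}\label{lem:range}
Let $r>0$, let $\delta>0$ be infinitesimal, and let $D\geq1$ be standard. Put $\mu=\delta^{1/(2D+1)}$. If a set $Z$ of numbers is covered by $D$ intervals of length $\delta r$, then there is $\rho$ with $\delta r\leq\mu\rho<\rho\leq r$ such that no $u\in Z$ satisfies $\mu\rho<|u|\leq\rho$.
\end{lemma}

\begin{proof}
The $2D+1$ ranges $(\mu^{i+1}r,\mu^ir]$, $0\leq i\leq2D$, lie above $\delta r$. Within one covering interval, absolute values above $\delta r$ differ by a factor of at most $2$. So each interval accounts for at most two ranges.
\end{proof}

\section{Flat Layers in Planar Point Sets}\label{sec:plane}

A \emph{double layer of flatness $\eps>0$} is an island $A\cup B$ with a chart in which $|y|\leq\eps$ on $A$ and $|y-1|\leq\eps$ on $B$. We call $A$ and $B$ its \emph{sides}. The substitution $y\mapsto1-y$ exchanges them.

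\begin{theorem}[Layer Theorem]\label{thm:layer}
For every integer $t\geq2$, every sufficiently large planar set in general position has a double layer $(A,B)$ with $N$ points and flatness $\eps\leq N^{-t}$ such that $|x|\leq1$ on $A\cup B$, $|B|\geq t$, and $A$ contains $t$ points whose $x$-coordinates differ pairwise by more than $\eps^{1/t}$.
\end{theorem}

It is convenient to have a one-sided notion as well. A \emph{gap of ratio $\delta$}, where $0<\delta<1$, is an island $A\cup B$ with an affine function $y$, its \emph{height}, such that $|y|\leq\delta$ on the lower side $A$ and $y\geq1$ on the upper side $B$.

\subsection{Existence of Gaps}

Part (4) of the next proof follows the idea of~\cite{SSW}: add one point to a small cluster, then contract along the line through the new point.

\begin{lemma}[Gap Lemma]\label{lem:gap}
Every heavy planar set $P$ in general position has a gap with heavy sides and infinitesimal ratio.
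\end{lemma}

\begin{proof}
Suppose not. By overspill there is a standard $\kappa\geq2$ such that no gap of ratio $1/\kappa$ has at least $\kappa$ points on each side.

\smallskip
(1) \emph{Let $U$ be convex and $y$ affine. Let $A$, $F$, $B$ consist of the points of $P\cap U$ with $|y|\leq1/\kappa$, with $1/\kappa<y<1$, and with $y\geq1$, respectively. Then $\min\{|A|,|B|\}<2\kappa(|F|+1)$.}

By the ham-sandwich theorem~\cite[Section~3.1]{Matousek}, some line has at least $\lfloor|A|/2\rfloor$ points of $A$ and $\lfloor|B|/2\rfloor$ points of $B$ in each open half-plane. Keep a half-plane with at most half of $F$, and repeat. After $j$ steps, where $j$ is least with $2^j>|F|$, no point of $F$ is left. If the inequality failed, at least $\kappa$ points of both $A$ and $B$ would remain, forming a forbidden gap.

\smallskip
(2) Given affine coordinates, let $X\subseteq\R^2$ be the set of standard points all of whose standard neighborhoods are heavy. It is closed. By compactness, a standard compact set disjoint from $X$ has a light standard neighborhood.

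\emph{The set $X$ is convex.} Otherwise there are $p,q\in X$ such that the open segment $pq$ misses $X$. Choose a standard affine function with $y(p)=0$ and $y(q)=2$, and let $U$ be a thin standard convex neighborhood of the segment. Then $A$ and $B$ are heavy and $F$ is light, contrary to~(1).

\emph{If $0\notin X$ and every standard open cone with apex $0$ is heavy, then $X=\emptyset$.} Otherwise let $p$ be the point of $X$ nearest to $0$. Let $y$ be the affine function with $y(p)=0$, $y(0)=1$, and level lines perpendicular to $p0$. Then $y\leq0$ on $X$. Let $U$ be the right-angled cone with axis $p0$ that opens towards $0$ and has its apex at height $-1/\kappa$. Again $A$ and $B$ are heavy and $F$ is light.

\smallskip
(3) \emph{In suitable coordinates $X$ has an interior point.} Put $n=|P|$, and let $v(s)$ be the least area of a parallelogram containing at least $s$ points of $P$.

Suppose that $v(n/2)/v(n/4)$ is unlimited, and map an optimal parallelogram for $n/4$ to $[-1,1]^2$. For some unlimited $\lambda$, the square $[-\lambda,\lambda]^2$ has fewer than $n/2$ points. So we may assume that at least $n/8$ points have $y>\lambda$. One of the regions $\kappa^i<y<\kappa^{i+1}$, $0\leq i<100\kappa$, contains at most $n/(100\kappa)$ points. This contradicts~(1) for the function $y/\kappa^{i+1}$.

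Hence the ratio is limited. Map an optimal parallelogram for $n/2$ to $[-1,1]^2$. If $X$ lay on a line, all but finitely many of the points in this square would lie in a parallelogram of arbitrarily small standard area. That is impossible, so the convex set $X$ has an interior point.

\smallskip
(4) A \emph{scene} is a system of affine coordinates together with a nonempty light set $Z\subset P$ such that
\begin{itemize}
\item the points of $Z$ are infinitesimally close to the origin;
\item no other point of $P$ is at distance less than $1$ from the origin;
\item every standard open cone with apex at the origin is heavy.
\end{itemize}
A scene with $|Z|=1$ exists. Indeed, take a point of $P$ infinitesimally close to an interior point of $X$ in~(3), make it the origin, and magnify. We show that every scene has $|Z|<\kappa$ and yields a scene with a larger $Z$. This is the desired contradiction.

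Given a scene, shrink and rotate so that a nearest point of $P\setminus Z$ is $(1,0)$. By~(2) we have $X=\emptyset$, so every standard bounded region is light. Let $Z'$ consist of the points with limited $x$ and infinitesimal $y$. It properly contains $Z$.

Suppose that $Z'$ has $\kappa$ points. They lie in a box $|x|\leq a$, $|y|\leq\eta$ with $a$ standard and $\eta$ infinitesimal. The island $P\cap\{y\geq-\eta,\ |x|\leq a+\eta+y\}$ is heavy, but has only finitely many points with $y\leq1$. So there is a standard $b>0$ such that each of its points has $y\approx0$ or $y\geq b$. With height $y/b$ this is a forbidden gap. Hence $|Z'|<\kappa$.

For a standard $i$, choose a large standard $a$ and then a small standard $b>0$. In the coordinates $(x/a,y/b)$, the set $Z'$ lies within distance $1/i$ of the origin, and the unit disc contains no other point. Moreover, each of the $i$ cones bounded by consecutive directions $2\pi j/i$ contains at least $i$ points. By overspill, such coordinates also exist for an unlimited $i$. They form a scene with $Z'$.
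\end{proof}

\subsection{Coverings}

For the rest of this section we suppose that Theorem~\ref{thm:layer} fails for some standard $t$. Then it fails for a heavy set $P$, and hence for all islands of $P$. Take a gap of infinitesimal ratio $\delta_0$ with heavy sides. On each side keep only the $M$ points nearest to the other side in height, with one more in case of a tie. Here $M$ is unlimited and $M\leq\log(1/\delta_0)$. We replace $P$ by this island.

Call $\delta>0$ \emph{minute} if $\delta\leq|P|^{-j}$ for all standard $j$. Thus $\delta_0$ is minute, and so are standard positive powers and standard multiples of minute numbers. The failure of the theorem gives:

\begin{quote}
$(\star)$ In a double layer of minute flatness $\eps$ with $|x|\leq1$, if one side has at least $t$ points, then the $x$-coordinates of the other side are covered by $t$ intervals of length $2\eps^{1/t}$.
\end{quote}

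Put $c=1/(3t)$. A \emph{strip of width $w$} is a region $|x-\alpha-\beta y|\leq w$. We need three versions of~$(\star)$.

\begin{lemma}\label{lem:forms}
Let $\delta$ and $\eps$ be minute.
\begin{enumerate}
\item[(a)] Let $A\cup B$ be a gap of ratio $\delta$ with $|x|\leq1$ on $A$, $|x|\leq y$ on $B$, and $|B|\geq t$. Then the values of $x$ on $A$ are covered by $t$ intervals of length $\delta^c$.
\item[(b)] Let $A\cup B$ be a gap of ratio $\delta$ with $|x|\leq\delta$ on $A$, $|x|\leq y$ on $B$, and $|A|\geq t$. Then the values of $x/y$ on $B$ are covered by $t$ intervals of length $\delta^c$.
\item[(c)] Let $(A,B)$ be a double layer of flatness $\eps$ in a strip of width $w$, with $|A|,|B|\geq t$. Then $A$ and $B$ split into at most $t$ parts each, so that any part of $A$ and any part of $B$ lie in a common strip of width $\eps^cw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\sqrt\delta$. In the chart
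\begin{equation}\label{eq:chart}
\bar x=\frac{x}{y+\eta},\qquad \bar y=\frac{y}{y+\eta},
\end{equation}
a gap of ratio $\delta$ becomes a double layer of flatness $2\eta$. In~(a) we have $|\eta\bar x|\leq2$ on both sides and $|\eta\bar x-x|\leq2\eta$ on $A$. In~(b) we have $|\bar x|\leq1$ on both sides and $|\bar x-x/y|\leq\eta$ on $B$. Both claims follow from~$(\star)$, since $c<1/(2t)$.

For~(c), shear the strip to $|x|\leq w$ and apply~$(\star)$ to both sides. Consider two parts whose intervals have centers $\alpha$ and $\alpha+\beta$ in $[-w,w]$. On them $|x-\alpha-\beta y|\leq(\eps^{1/t}+2\eps)w\leq\eps^cw$.
\end{proof}

Iterating part~(c) gives finite coverings at arbitrarily fine scales.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $A\cup B$ be a gap of minute ratio $\delta$ with heavy sides and $|x|\leq1$. There are heavy sets $B\supseteq B_1\supseteq B_2\supseteq\cdots$ with the following property. For each standard $J$, the set $A$ is the union of a light set and finitely many sets $A'$, for each of which there are $\alpha,\beta$ with
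\[
|x-\alpha-\beta y|\leq\delta^J(1+|y|)\quad\text{on }A'\cup B_J .
\]
\end{lemma}

\begin{proof}
Work in the chart~\eqref{eq:chart}, where $A\cup B$ lies in a strip of width $2/\eta$. Suppose we have a heavy $B'\subseteq B$ and have split $A$ into a light set and finitely many parts, each lying with $B'$ in a strip of width $w$. Move the parts with fewer than $t$ points to the light set. For every other part $A'$, apply Lemma~\ref{lem:forms}(c) to $\isl{A'\cup B'}$. This splits $A'$ and $B'$. Replace $B'$ by a heavy class of the common refinement of these finitely many partitions. The width has now dropped to $(2\eta)^cw$.

After finitely many steps the width is at most $\delta^J$. In the original coordinates, a strip of width $w$ has the form $|x-\alpha-\beta y|\leq w(y+\eta)$, which proves the claim.
\end{proof}

\subsection{Proof of the Layer Theorem}

We shall find $t+1$ points that are seen in well separated directions from a heavy set $Q$. We then isolate a heavy cluster in $Q$ so strongly that Lemma~\ref{lem:forms}(b) is violated.

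\paragraph{Step 1: a scale $\theta$ and $t+1$ directions.}
Use~\eqref{eq:chart} to view $P$ as a double layer $(A,B)$ with heavy sides and minute flatness $\eps$. The \emph{width} of a set is the least width of a strip containing it. Apply Lemma~\ref{lem:forms}(c) repeatedly, each time keeping the island spanned by the largest part of each side. This gives double layers $P=P_0\supset P_1\supset\dots\supset P_\nu$ whose widths satisfy $w_{i+1}\leq\eps^cw_i$. For fixed $\eps$ the construction is internal, and each step keeps at least a fraction $1/t$ of each side. So we can take $\nu$ unlimited, with both sides of $P_\nu$ heavy.

Shear so that $|x|\leq w_\nu$ on $P_\nu$, and call $|x(q)|$ the \emph{offset} of a point $q$. The axis of a narrowest strip around $P_i$ passes within $2w_i$ of the $y$-axis at heights $y\approx0$ and $y\approx1$. Hence the largest offset in $P_i$ lies in $[w_i,4w_i]$. Put $i_0=\lfloor\nu/2\rfloor$ and scale $x$ so that the largest offset in $P_{i_0}$ is $r_0=1$. The sets $P_i$ with $i<i_0$ provide a heavy set of points with offset above $1$. After a reflection, $P\cap\{x>1\}$ is heavy.

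Let $\mu=\eps^{c/(4t+1)}$. For $i=0,\dots,2t$ we define $s_i$ and $r_{i+1}$, given an offset $r_i\geq w_{i_0+2i}$. The island $P\cap\{|x|\leq r_i\}$ contains $P_\nu$. By~$(\star)$, its $x$-coordinates are covered by $2t$ intervals of length $\eps^cr_i$. Lemma~\ref{lem:range} gives $s_i$ with $\eps^cr_i\leq\mu s_i<s_i\leq r_i$ and no offset in $(\mu s_i,s_i]$. Let $r_{i+1}$ be the largest offset that is at most $\mu s_i$. Since $4w_{i_0+2i+2}\leq\eps^cr_i$, we have $r_{i+1}\geq w_{i_0+2i+2}$.

Put $r=r_{2t+1}$ and
\[
\theta=\min_{0\leq i\leq2t}\,r_{i+1}/s_i,
\]
and let the minimum be attained at $i=j$. Then $\theta\leq\mu$ is minute, and $r_{i+1}/r_i\geq\theta\eps^c\geq\theta^{4t+2}$. So with the standard constant $C=(4t+2)(2t+1)$,
\begin{equation}\label{eq:scales}
\theta^C\leq r\leq\theta s_j\leq\theta .
\end{equation}

Choose points with offsets $r_0,\dots,r_{2t}$. Some $t+1$ of them lie on the same side, say in $B$. We call these the \emph{beacons}. The sets
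\[
Q=A\cap\{|x|\leq r\},\qquad Q'=B\cap\{|x|\leq r\}
\]
are heavy, and their union is an island. Every other point of $P$, and every point of $Q'$, is at distance more than $r$ from $Q$. For $o\in Q$ and a beacon $b$, the quotient $(x(b)-x(o))/(y(b)-y(o))$ equals $x(b)$ up to a factor $\approx1$. Since $r_{i+1}\leq\mu r_i$, it follows that
\begin{equation}\label{eq:beacons}
\text{for each $o\in Q$, these $t+1$ quotients differ pairwise by at least $\theta^C$.}
\end{equation}

Fix a standard integer $K$ so large that the numbers
\[
K_1=\frac{K}{4t+9},\qquad K_2=\frac{c(K_1-C)}2,\qquad K_3=\frac{K_2}{2t+1}
\]
satisfy $cK_3>C$. Put $\tau=\theta^{(K+1)/c}$.

\paragraph{Step 2: a heavy flat set with finitely many points above it.}
The sets $P^-=P\cap\{|x|\leq r_{j+1}\}$ and $P^+=P\cap\{x>s_j\}$ are heavy. They form a gap of ratio $\theta$ with height $x/s_j$, and $Q\cup Q'\subseteq P^-$. Apply Lemma~\ref{lem:cover} to this gap, with $y/2$ as the other coordinate. By saturation, some point $p\in P^+$ lies in all the heavy sets it provides.

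For $q\in P^-$, let $h(q)$ be the $y$-coordinate of the point where the line $pq$ meets the $y$-axis. That point is $(q-\lambda p)/(1-\lambda)$, where $\lambda=x(q)/x(p)$ and $|\lambda|\leq\theta s_j/x(p)\leq\theta$. In particular $h(q)\approx y(q)$. If $p$ and $q$ both satisfy $|y-\alpha-\beta x|\leq2\theta^J(1+|x|/s_j)$, the same formula gives $|h(q)-\alpha|\leq5\theta^J$. Therefore
\begin{equation}\label{eq:hcover}
\text{for each standard $J$, the set $h(Q)$ is covered by finitely many intervals of length $\theta^J$.}
\end{equation}

Cover $h(Q)$ by finitely many closed intervals of length $\tau$. Let $[h_0-\tau,h_0]$ be the highest one whose preimage $L\subseteq Q$ is heavy. Then $F=Q\cap\{h>h_0\}$ is light. Let $g=y-h_0-\beta_0x$ be the affine function vanishing on the line through $p$ and $(0,h_0)$. We have $|\beta_0|\leq2/s_j$, and $g(q)=(1-\lambda)(h(q)-h_0)$ on $P^-$. Hence
\[
|g|\leq2\tau\ \text{ on }L,\qquad g\leq0\ \text{ on }Q\setminus F,\qquad g\approx1\ \text{ on }Q'.
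\]

\paragraph{Step 3: a center.}
We claim that for every standard $J$ there are a point $o\in L$, a heavy set $Q''\subseteq Q'$, and a function $\xi=x-\alpha-\beta y$ such that
\begin{equation}\label{eq:center}
\xi(o)=0,\quad|\beta|\leq6r,\quad|\xi|\leq\theta^J\text{ on }Q'',\quad\text{the disc of radius $\theta^J$ about $o$ is heavy.}
\end{equation}

Apply Lemma~\ref{lem:range} to the finite set $g(F)$, with $1/2$ and $4\tau$ in place of $r$ and $\delta$. It shows that $(Q\cup Q')\cap\{g\geq-2\tau\}$ is a gap whose ratio is a standard positive power of $4\tau$. Its height is $g/\rho'$ for some $\rho'\in[2\tau,1/2]$. Its lower side contains $L$, and its upper side consists of $Q'$ and part of $F$.

Put $J'=J+C+1$. By Lemma~\ref{lem:cover} there are heavy sets $L'\subseteq L$ and $Q''\subseteq Q'$ on which some function $x-\alpha'-\beta'g$ is at most $\theta^{J'}$ in absolute value. Comparing a point of each set gives $|\beta'|\leq5r$, so $\beta'\beta_0\approx0$ by~\eqref{eq:scales}. By~\eqref{eq:hcover} we may assume that $h$ varies by at most $\theta^{J'}$ on $L'$.

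Choose $o\in L'$. Divide $x-\alpha'-\beta'g$ by $1+\beta'\beta_0$ and subtract its value at $o$. The result is a function $\xi=x-\alpha-\beta y$ with $|\beta|\leq6r$ and $|\xi|\leq3\theta^{J'}$ on $L'\cup Q''$. Let $\beta_1$ be the slope of the line $op$, so that $|\beta_1|\leq2/s_j$. For $q\in L'$, the vector $q-o=(u,v)$ satisfies
\[
|u-\beta v|\leq3\theta^{J'},\qquad|v-\beta_1u|\leq2\theta^{J'}.
\]
Since $\beta\beta_1\approx0$ and $s_j\geq\theta^C$, its length is at most $\theta^J$. This proves~\eqref{eq:center}.

\paragraph{Step 4: isolating a cluster.}
The set $F$ was fixed before $J$. Choose $J$ so that $\theta^J\leq\tau\theta^{C+1+(K+1)|F|+2K}$, and take $o$, $Q''$, $\xi$ as in~\eqref{eq:center}. Among the numbers $\tau\theta^{C+1+(K+1)i}$, $0\leq i\leq|F|$, there is one, $\rho$, for which
\begin{equation}\label{eq:avoid}
\text{no point of $F$ satisfies }\theta^K\rho<|\xi|\leq2\rho .
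\end{equation}
Note that $\theta^J\leq\theta^{2K}\rho$. Write $G(s)$ for the set of points of $P$ within distance $s$ of $o$. We apply Lemma~\ref{lem:forms} three times.

\smallskip
\emph{First application.} We have $G(\rho)\subseteq Q$, and on this set $|g|\leq3\tau$ and $|\xi|\leq2\rho$. Let $G^+=G(\rho)\cap\{\xi\geq2\theta^K\rho\}$, and consider the island $\isl{G^+\cup Q''}\subseteq Q\cup Q'$. A point of $Q$ in it is a convex combination with infinitesimal weight on $Q''$. It therefore satisfies $\theta^K\rho<\xi\leq2\rho$. By~\eqref{eq:avoid} it is not in $F$, so it has $-3\tau\leq g\leq0$.

The island is thus a gap of ratio $6\tau$ with height $2g$. Lemma~\ref{lem:forms}(a), with $\xi/(2\rho)$ as the other coordinate, covers $\xi(G^+)$ by $t$ intervals of length $2\rho(6\tau)^c\leq\theta^K\rho$. The same holds with $-\xi$ in place of $\xi$. So $\xi(G(\rho))$ is covered by $2t+4$ intervals of length $\theta^K\rho$. By Lemma~\ref{lem:range} there is $\rho_1\in[\theta^K\rho,\rho]$ such that
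\begin{equation}\label{eq:needle}
|\xi|\leq\theta^{K_1}\rho_1\quad\text{on }G(\rho_1/2).
\end{equation}

\smallskip
\emph{Second application.} Put $v=y-y(o)$. On $P^+$ we have $\xi\geq s_j/2\geq\theta^C/2$ and $|v|\leq2$. By convexity, all points of the island $\isl{G(\rho_1/16)\cup P^+}$ satisfy
\[
\xi\geq-\theta^{K_1}\rho_1,\qquad|v|\leq\rho_1/8+4\theta^{-C}\xi .
\]
Those with $\xi\leq\theta^C\rho_1/32$ lie in $G(\rho_1/2)$, and so obey~\eqref{eq:needle}. The island is therefore a gap of ratio $32\theta^{K_1-C}$ with height $32\xi/(\theta^C\rho_1)$. Lemma~\ref{lem:forms}(a) applies with $v/\rho_1$ as the other coordinate. It covers the values of $v$ on $G(\rho_1/16)$ by $t$ intervals of length $(32\theta^{K_1-C})^c\rho_1$.

Together with~\eqref{eq:needle}, this covers the distances from $o$ to the points of $G(\rho_1/16)$ by $t$ intervals of length $\theta^{K_2}\rho_1/16$. By Lemma~\ref{lem:range} there is $\rho_2$ with
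\[
G(\rho_2)=G(\theta^{K_3}\rho_2),\qquad\theta^{K_3}\rho_2\geq\theta^{K_2}\rho_1/16\geq\theta^{2K}\rho\geq\theta^J .
\]
In particular $G(\rho_2)$ is heavy.

\smallskip
\emph{Third application.} Translate $o$ to the origin, and take the island spanned by $G(\rho_2)$ and the beacons. Its points satisfy $y\geq-\theta^{K_3}\rho_2$ and $|x|\leq2y+3\theta^{K_3}\rho_2$. Those with $y\leq\rho_2/4$ lie in $G(\rho_2)$, and the others have $|x|\leq3y$. So Lemma~\ref{lem:forms}(b) applies with coordinates $(4x/(3\rho_2),4y/\rho_2)$ and ratio $4\theta^{K_3}$. For two of the $t+1$ beacons, the values of $x/y$ then differ by at most $3(4\theta^{K_3})^c<\theta^C$. This contradicts~\eqref{eq:beacons} and proves Theorem~\ref{thm:layer}.\qed

\section{Double Layers in Space}\label{sec:space}

In this section and in Section~\ref{sec:three} we suppose that, for some standard $m$, there is a heavy set $S$ in general position in three-dimensional space such that
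\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{every island with at least $m$ points contains a red point,}\\
\text{and no tetrahedron with red vertices is empty.}
\end{gathered}
\end{equation}
These properties pass to islands and charts. Our aim is a contradiction.

\subsection{Wide Sets}

Project $S$ in a generic direction to a planar set in general position. By overspill, Theorem~\ref{thm:layer} applies to the image with an unlimited $t$. The double layer it provides lifts to an island of $S$. Its chart extends to space if we divide a third coordinate by the same denominator. We replace $S$ by this island, and put $N=|S|$ and $\sigma=\eps^{1/t}\leq1/N$.

Call a number $u$ \emph{moderate} if $|u|\leq\sigma^{-j}$ for some standard $j$, and \emph{tiny} if $|u|\leq\sigma^j$ for all standard $j$. Write $u\lesssim v$ if $u/v$ is moderate, and $u\ll v$ if $u/v$ is tiny. For nonzero $u,v$, exactly one of $u\lesssim v$ and $v\ll u$ holds. Note that $N$ is moderate and $\eps=\sigma^t$ is tiny.

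From now on, a \emph{double layer} is an island $A\cup B$ of $S$ with a chart $(x,y,z)$ in which $x$ is moderate, $|y|\leq\eps$ on $A$, and $|y-1|\leq\eps$ on $B$. Here $\eps>0$ is a tiny number that may depend on the double layer. A \emph{level function} is a function $z-\alpha x-\beta y-\gamma$, with arbitrary coefficients. Any nonzero multiple of one can replace $z$ as the third coordinate.

A set is \emph{wide} if it has a heavy subset whose $x$-coordinates differ pairwise by at least some non-tiny $\delta$. If a finite union is wide, so is one of its members. The Layer Theorem has given us
\begin{equation}\label{eq:start}
\text{a double layer $(A,B)$ with $A$ wide and $B$ heavy.}
\end{equation}

For an interval $I$ we write $A_I=A\cap\{x\in I\}$. We call $I$ \emph{clean} if its endpoints are moderate and neither is within a tiny distance of the $x$-coordinate of a point of $S$. Since $N$ is moderate, such endpoints can be found in any moderate interval of non-tiny length.

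The next lemma collects three elementary facts. Like the other lemmas of this section, it also holds with the sides exchanged.

\begin{lemma}\label{lem:basic}
Let $(A,B)$ be a double layer.
\begin{enumerate}
\item[(a)] If a point of $A$ is a convex combination of points of $A\cup B$, then the total weight on $B$ is at most $2\eps$. Hence, if $I$ is clean, $A'\subseteq A_I$ and $B'\subseteq B$, then $\isl{A'\cup B'}\cap A\subseteq A_I$.
\item[(b)] Let $a,a'\in\Conv(A)$ have a non-tiny difference in $x$, and let $b\in\Conv(B)$. Let $f$ be an affine function of $x$ and $y$ with $|f(a)|,|f(a')|\leq w$. Then $f\lesssim w+|f(b)|$ on $A\cup B$, and $f-f(b)\lesssim w+\eps|f(b)|$ on $\Conv(B)$.
\item[(c)] Let $A$ be wide, and let finitely many subsets of $A$ and finitely many numbers be given. There is a clean interval $I$, at a non-tiny distance from these numbers, such that $A_I$ is wide and meets each given subset in a wide or an empty set.
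\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), compare $y$-coordinates.

For~(b), work in the $(x,y)$-plane, where $a'-a$ and $b-a$ have a non-tiny determinant. By Cramer's rule, every $q\in\Conv(A\cup B)$ satisfies $q-b=\lambda(a'-a)+\lambda'(b-a)$ with moderate $\lambda,\lambda'$. If $q\in\Conv(B)$, then $\lambda'\lesssim\eps$, because $q-b$ and $a'-a$ have $y$-components of size at most $2\eps$.

For~(c), suppose a set is wide with parameter $\delta$, and delete finitely many intervals of length $\delta$ from the $x$-axis. One of the remaining intervals carries a wide subset. We can make it clean by shortening it by at most $\delta$ at each end. Do this first to avoid the given numbers. If a given subset now has a nonempty part in the interval that is not wide, then this part is covered by finitely many intervals of length $\delta$. Delete them in the same way. This happens at most once for each subset.
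\end{proof}

\subsection{The Book Lemma and the Bridge Lemma}

The hypothesis~\eqref{eq:hyp} enters only through the next two lemmas. The first says that one side of a double layer lies close to finitely many planes.

\begin{lemma}[Book Lemma]\label{lem:book}
Let $(A,B)$ be a double layer with $B$ heavy.
\begin{enumerate}
\item[(a)] There is a light set $B_0\subseteq B$ with the following property. For each plane spanned by $B_0$ choose an equation $f=0$, and put
\[
W_f=\max_{B_0}|f|>0,\qquad A^f=\{a\in A:|f(a)|\leq3\eps W_f\}.
\]
Then the sets $A^f$ cover all but finitely many points of $A$. If $A^f$ is wide, then $f$ involves $z$.
\item[(b)] Suppose $z$ is moderate on $A\cup B$. Then $A$ is the union of a set that is not wide and finitely many sets, on each of which some function $z-\alpha x-\gamma$ with moderate $\alpha,\gamma$ is tiny.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_0$ consist of the $m(2m+5)$ points of $B$ with smallest $y$, together with any points tied with them. It is a light island with at least $2m+5$ red points.

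Suppose that a heavy subset of $A$ avoids all the sets $A^f$. Choose $2m$ of its points on which each $f$ has constant sign, and take the island they span together with $B_0$. Its part in $B$ is exactly $B_0$. By Lemma~\ref{lem:basic}(a), each $f$ keeps a constant nonzero sign on its part in $A$, because $(1-2\eps)3\eps>2\eps$. Cutting with a horizontal plane, we obtain an island $A_0\cup B_0$ with $2m\leq|A_0|\leq2m+2$. The set $A_0$ contains two red points $a,a'$.

Order the red points of $B_0$ around the line $aa'$. Consecutive ones span with $a,a'$ at least $2m+4$ red tetrahedra with disjoint interiors. None is empty, so one of them, $aa'bb'$, has an interior point $q\in B_0$. The plane $bb'q$ then separates $a$ from $a'$, contrary to the constancy of signs. This proves the covering statement.

Now assume that $z$ is moderate or that $f$ does not involve $z$. Write $f=\alpha x+\beta y+\zeta z+\gamma$ with $\max\{|\alpha|,|\beta|,|\zeta|\}=1$. Then $\gamma$ and $W_f$ are moderate, so $f$ is tiny on $A^f$. There are three cases.
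\begin{itemize}
\item If $\zeta$ and $\alpha$ are tiny, then $|f|\approx1$ on $A$, and $A^f$ is empty.
\item If $\zeta$ is tiny and $\alpha$ is not, then $x$ is constant on $A^f$ up to a tiny error. So $A^f$ is not wide.
\item If $\zeta$ is not tiny, then $z+(\alpha x+\gamma)/\zeta$ is tiny on $A^f$.
\end{itemize}
This proves~(b) and the last sentence of~(a).
\end{proof}

The second lemma says that if one side is stretched along a line, then the other side cannot be spread out across that line.

\begin{lemma}[Bridge Lemma]\label{lem:bridge}
Put $s=4m^2+2$. Let $(A,B)$ be a double layer with $A$ wide and $|z|\leq w$ on $A$. Then $z$ does not take values $0\leq z_1<\dots<z_s$ on $B$ such that $z_{i+1}-z_i\gg w+\eps z_{i+1}$ for all $i$. In particular:
\begin{enumerate}
\item[(a)] If $w$ is tiny and $z$ is moderate on $B$, then $B$ splits into finitely many sets, on each of which $z$ is constant up to a tiny error.
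\item[(b)] Neither $z$ nor $-z$ takes positive values $z_1,\dots,z_s$ on $B$ with $w\ll z_1\ll\dots\ll z_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the first statement applied to $z$ and $-z$. Suppose that such values exist, and put $r=2m$. Choose also values $x_1<\dots<x_s$ of $x$ on $A$ with non-tiny differences.

For $0\leq i\leq2r$, choose an open interval $U_i\subseteq(x_{im+1},x_{im+2})$ of non-tiny length that contains no $x$-coordinate of $A$. Likewise choose an open interval $V_i\subseteq(z_{im+1},z_{im+2})$ that contains no $z$-coordinate of $B$ and has length
\begin{equation}\label{eq:V}
|V_i|\gg w+\eps\sup V_i .
\end{equation}
Both choices are possible because $N$ is moderate. The points of $A$ between two consecutive intervals $U_i$ form an island with at least $m$ points, so one of them is red. The same holds for $B$ and the intervals $V_i$.

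\smallskip
\emph{Bridges.} For $1\leq i\leq r$, project the red points of $A$ between $U_{2i-2}$ and $U_{2i}$ to the $(x,y)$-plane. Let $e_i$ be a segment between two of these points whose projection is the edge of their upper convex hull that passes over $U_{2i-1}$. The line through this edge has tiny slope, so $B$ projects strictly above it.

Consider a point of $A$ in the interior of a tetrahedron spanned by $e_i$ and two points of $B$. It projects strictly above that line. By Lemma~\ref{lem:basic}(a), it lies between $U_{2i-2}$ and $U_{2i}$. These conditions define an island without red points. So, over all such tetrahedra, there are at most $m-1$ such points.

Similarly, for $1\leq j\leq r$, project the red points of $B$ between $V_{2j-2}$ and $V_{2j}$ to the $(z,y)$-plane. Let $f_j$ be a segment between two of them that projects to the edge of their lower convex hull across $V_{2j-1}$. The line through this edge has slope at most $2\eps/|V_{2j-1}|$ in absolute value. By~\eqref{eq:V}, it has $y\approx1$ whenever $|z|\leq w$. So $A$ projects strictly below it.

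Consider a point of $B$ in the interior of a tetrahedron spanned by $f_j$ and two points of $A$. It projects strictly below that line. By Lemma~\ref{lem:basic}(a) and~\eqref{eq:V}, its $z$-coordinate satisfies
\[
\inf V_{2j-2}<(1-2\eps)\sup V_{2j-2}-2\eps w\leq z\leq\max_{f_j}z .
\]
It therefore lies between $V_{2j-2}$ and $V_{2j}$. Again there are at most $m-1$ such points.

\smallskip
\emph{Counting.} Let $a,a'\in\Conv(A)$ have a non-tiny difference in $x$. Let $b,b'\in\Conv(B)$ lie on opposite sides of some $V_i$, with $0\leq z(b)<z(b')$. These four points are not coplanar. Indeed, their plane would be the graph of an affine function of $x$ and $y$. Lemma~\ref{lem:basic}(b) would then give $z(b')-z(b)\lesssim w+\eps z(b)$, contrary to~\eqref{eq:V}.

Let $T_{ij}$ be the red tetrahedron with opposite edges $e_i$ and $f_j$. Suppose a point $q$ is interior to $T_{ij}$ and $T_{ij'}$, with $j\neq j'$. Then the plane through $e_i$ and $q$ meets both $f_j$ and $f_{j'}$, which we have just excluded. If $q$ is interior to $T_{ij}$ and $T_{i'j}$, with $i\neq i'$, then the plane through $f_j$ and $q$ meets both $e_i$ and $e_{i'}$. This is excluded as well.

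Thus for each $i$, at most $m-1$ of the tetrahedra $T_{ij}$ have an interior point in $A$. For each $j$, at most $m-1$ of them have an interior point in $B$. Since $2r(m-1)<r^2$, some $T_{ij}$ is empty, contrary to~\eqref{eq:hyp}.
\end{proof}

\subsection{Nested Double Layers}

We shall reach a contradiction with Lemma~\ref{lem:bridge}(b) by passing to thinner and thinner double layers. The points left behind supply the values $z_i$.

\begin{lemma}\label{lem:nested}
Let $(A_i,B_i)$, $0\leq i\leq n$, be finitely many double layers with common coordinates, where $A_i\subseteq A_{i-1}$, $B_i\subseteq B_{i-1}$, $A_n$ is wide and $B_n\neq\emptyset$. For $i\geq1$, let $\ell_i$ be a level function and put $w_i=\max_{A_i\cup B_i}|\ell_i|$. Let $p_i\in A_{i-1}\cup B_{i-1}$ satisfy $\ell_i(p_i)\gg w_i$. Then $\ell_j(p_i)$ has the same sign as $\ell_i(p_i)$ for all $j\geq i$, and
\[
w_n\ll\ell_n(p_n)\ll\dots\ll\ell_n(p_1).
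\]
\end{lemma}

\begin{proof}
Put $d_i=|\ell_i(p_i)|$. The difference $\ell_{i+1}-\ell_i$ is an affine function of $x$ and $y$, and is at most $w_i+w_{i+1}$ in absolute value on $A_{i+1}\cup B_{i+1}$. By Lemma~\ref{lem:basic}(b), it is $\lesssim w_i+w_{i+1}$ on all of $A_0\cup B_0$. Evaluating at $p_{i+1}$ gives $d_{i+1}\lesssim w_i+w_{i+1}$. Since $w_{i+1}\ll d_{i+1}$, we obtain
\[
w_{i+1}\ll d_{i+1}\lesssim w_i\ll d_i .
\]
Hence $\ell_j-\ell_i\lesssim w_i\ll d_i$ on $A_0\cup B_0$ for $j\geq i$, and both claims follow.
\end{proof}

\section{Empty Monochromatic Simplices}\label{sec:ems}

\subsection{Three Dimensions}\label{sec:three}

We keep the hypothesis~\eqref{eq:hyp} and the constant $s$ of the Bridge Lemma. The next two lemmas contradict each other.

\begin{lemma}\label{lem:twowide}
Some double layer has two wide sides.
\end{lemma}

\begin{proof}
Suppose not. We first prove the following claim.

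\smallskip
\emph{Let $(A,B)$ be a double layer with $A$ wide and $B$ heavy. Then there are a clean interval $I$ and a level function $\ell$ vanishing at a point of $B$ such that $A_I$ is wide and $\max_{A_I}|\ell|\ll\max_B|\ell|$.}

\smallskip
Apply Lemma~\ref{lem:book}(a). Normalize each $f$ with $A^f$ wide to be a level function. Fix $b_0\in B_0$. For $a\in A$, let $a'=(x',0,z')$ be the point where the line $b_0a$ meets the plane $y=0$. Together with $y'=y/(y(b_0)-y)$, the functions $x'$ and $z'$ form a chart for $A$, and $x'-x$ is tiny. We have $a=(1-\lambda)a'+\lambda b_0$ with $|\lambda|\leq2\eps$. So on $A^f$,
\[
|z'-\varphi_f(x')|=|f(a')|\leq6\eps W_f ,
\]
where $\varphi_f$ is an affine function of one variable.

Use Lemma~\ref{lem:basic}(c) to choose a clean interval $I$ with the following properties. The set $A_I$ is wide and is covered by the sets $A^f$. It meets each $A^f$ in a wide or an empty set. Finally, $I$ is at a non-tiny distance from the zeros of all nonconstant differences $\varphi_f-\varphi_{f'}$. On $I$, each difference is then identically zero, or has constant sign and varies by at most a moderate factor. Since $I$ is clean, the conditions $x\in I$ and $x'\in I$ agree on $A$.

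Keep only the functions $f$ for which $A^f$ meets $A_I$. Let $\ell$ be one of them with the largest value $W=W_\ell$. If all the remaining differences are $\lesssim\eps W$ on $I$, then $\ell\lesssim\eps W$ on $A_I$, and the claim holds.

Otherwise two of the lines, $\varphi<\psi$, are consecutive over $I$ and satisfy $\psi-\varphi\gg\eps W$. Consider the island
\[
A\cap\{x'\in I,\ \ \varphi(x')-6\eps W\leq z'\leq\psi(x')+6\eps W\}.
\]
Each of its points has $z'$ within $6\eps W$ of $\varphi(x')$ or of $\psi(x')$, and both kinds of points form wide sets. Put $\Delta=\psi-\varphi$ and fix $x_0\in I$. In the chart
\[
\left(\frac{(x'-x_0)\Delta(x_0)}{\Delta(x')},\ \ \frac{z'-\varphi(x')}{\Delta(x')},\ \ \frac{y'}{\Delta(x')}\right)
\]
this island is a double layer. A difference $x_1'-x_2'$ is multiplied by $\Delta(x_0)^2/(\Delta(x_1')\Delta(x_2'))$, which is moderate and not tiny. So both sides are wide, contrary to our assumption. This proves the claim.

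\smallskip
Given $I$ and $\ell$ as in the claim, put $W'=\max_B|\ell|$. By Lemma~\ref{lem:basic}(a), $(A_I,B)$ is a double layer. Apply Lemma~\ref{lem:bridge}(a) to it, with third coordinate $\ell/W'$. This gives a heavy set $B'\subseteq B$ and a number $\gamma$ with $|\gamma|\leq W'$ such that $\ell-\gamma\ll W'$ on $B'$. The level function $\ell-\gamma y$ is $\ll W'$ on the double layer $\isl{A_I\cup B'}$. The lower side of this double layer is $A_I$, and its upper side is heavy. On the other hand, $B$ contains a point with $\ell=0$ and a point with $|\ell|=W'$. At one of them, $|\ell-\gamma y|\geq W'/3$.

Starting from~\eqref{eq:start}, repeat this step $n=2s$ times. We obtain the situation of Lemma~\ref{lem:nested}, with all points $p_i$ in the initial upper side. Moreover, $A_n$ consists of all points of the initial lower side whose $x$-coordinates lie in certain clean intervals. By Lemma~\ref{lem:basic}(a), the double layer $\isl{A_n\cup\{p_1,\dots,p_n\}}$ has lower side $A_n$. At least $s$ of the values $\ell_n(p_i)$ have the same sign. This contradicts Lemma~\ref{lem:bridge}(b), with $\ell_n$ as the third coordinate.
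\end{proof}

\begin{lemma}\label{lem:nowide}
No double layer has two wide sides.
\end{lemma}

\begin{proof}
Suppose that $(A_0,B_0)$ is such a double layer. We construct nested double layers $(A_i,B_i)$ with wide sides, in $n=8s^2$ rounds.

In round $i$, choose a level function whose maximum absolute value $T_i$ on $A_{i-1}\cup B_{i-1}$ is as small as possible. By general position $T_i>0$. During this round, let $\bar z$ denote that function divided by $T_i$, so that $|\bar z|\leq1$.

Apply Lemma~\ref{lem:book}(b) to $A_{i-1}$, and identify lines whose coefficients differ by tiny amounts. Then apply Lemma~\ref{lem:basic}(c), avoiding the crossing points of the lines. We obtain a clean interval $I_i$ such that $(A_{i-1})_{I_i}$ is a nonempty finite union of wide sets. Each of these lies along a line $\bar z=\varphi(x)$ with moderate coefficients, up to a tiny error. Distinct lines are a non-tiny distance apart throughout $I_i$. In the same way we obtain a clean interval $I_i'$ and lines for $B_{i-1}$.

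Let $A_i$ be the set along the \emph{highest} line $\varphi$ over $I_i$. Let $B_i$ be the set along the \emph{lowest} line $\psi$ over $I_i'$. By Lemma~\ref{lem:basic}(a), the function $\bar z-\varphi(x)$ is tiny on the lower side of $\isl{A_i\cup B_i}$. By Lemma~\ref{lem:bridge}(a), it is constant up to a tiny error on a wide subset of $B_i$. So the slopes of $\varphi$ and $\psi$ differ by a tiny amount. The level function
\[
\ell_i=T_i\bigl(\bar z-\varphi(x)-(\psi(0)-\varphi(0))\,y\bigr)
\]
therefore satisfies $w_i:=\max_{A_i\cup B_i}|\ell_i|\ll T_i$. By the choice of the two lines,
\begin{equation}\label{eq:onesided}
\begin{aligned}
&\ell_i<0\ \text{ and }\ T_i\lesssim\ell_i&&\text{on }(A_{i-1})_{I_i}\setminus A_i,\\
&\ell_i>0\ \text{ and }\ T_i\lesssim\ell_i&&\text{on }(B_{i-1})_{I_i'}\setminus B_i.
\end{aligned}
\end{equation}
Together with Lemma~\ref{lem:basic}(a), this shows that $A_i\cup B_i$ is an island.

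We assign a type and a point $p_i$ to the round.
\begin{itemize}
\item Type A: the first set in~\eqref{eq:onesided} is nonempty. Choose $p_i$ in it.
\item Type B: the first set is empty and the second is not. Choose $p_i$ in the second.
\item Type C: both sets are empty. By the minimality of $T_i$, we can choose $p_i\in A_{i-1}\cup B_{i-1}$ with $|\ell_i(p_i)|\geq T_i$.
\end{itemize}
In every case $\ell_i(p_i)\gg w_i$, so Lemma~\ref{lem:nested} applies.

\smallskip
Suppose that at least $s$ rounds have type B, and let $Y\subseteq B_0$ be the set of their points $p_j$. We claim that the lower side of $\isl{A_n\cup Y}$ is $A_n$. For each $i$ we have $\ell_i\geq-w_i$ on $A_n\cup Y$. Indeed, $A_n$ and the points $p_j$ with $j>i$ lie in $A_i\cup B_i$. For the points $p_j\in Y$ with $j\leq i$, Lemma~\ref{lem:nested} gives $\ell_i(p_j)>0$.

So a point $a$ of the lower side has $\ell_i(a)\geq-w_i$ for all $i$. By Lemma~\ref{lem:basic}(a), it also has $x(a)\in I_i$ for all $i$. Induction on $i$, using~\eqref{eq:onesided}, gives $a\in A_i$, as claimed. The values of $\ell_n$ on $Y$ are positive, and by Lemma~\ref{lem:nested} they contradict Lemma~\ref{lem:bridge}(b).

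If at least $s$ rounds have type A, the same argument applies with the sides exchanged and the signs reversed. Here we use that $B_n$ is wide.

In the remaining case, at most $2s-2$ rounds have type A or B. So there are $4s$ consecutive rounds of type C, say those with $u<i\leq v$. Some $s$ of their points $p_i$ lie on the same side and give $\ell_v$ the same sign. By symmetry assume that they lie in $B_u$, and call their set $Y$. In these rounds, points of $A_u$ are discarded only because their $x$-coordinates lie outside the clean intervals $I_i$. By Lemma~\ref{lem:basic}(a), the lower side of $\isl{A_v\cup Y}$ is therefore $A_v$. Lemma~\ref{lem:nested}, applied to the first $v$ rounds, again contradicts Lemma~\ref{lem:bridge}(b).
\end{proof}

Hence no heavy set satisfies~\eqref{eq:hyp}. For ordinary finite sets, this means the following.

\begin{theorem}\label{thm:three}
For every $m$ there is $n_1(m)$ with the following property. Let $S\subset\R^3$ be a set of at least $n_1(m)$ points in general position in which every island with at least $m$ points contains a red point. Then $S$ spans an empty tetrahedron with red vertices.
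\end{theorem}

\subsection{Higher Dimensions and Many Colors}

It remains to apply the slicing and projection arguments of~\cite{AFHHU}.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
We use induction on $d$. For $d=3$, cut $S$ by parallel planes into $\lfloor n/n_1(m)\rfloor$ islands with at least $n_1(m)$ points each. Theorem~\ref{thm:three} applies to each of them.

Let $d>3$, and let $p$ be one of the at least $\lfloor n/m\rfloor$ red points. Choose a hyperplane through $p$ that contains no other point of $S$. One of its open sides contains at least $(n-1)/2$ points. Project these points from $p$ onto a parallel hyperplane on that side. The image is in general position in $\R^{d-1}$. Its islands pull back to islands of $S$, so it satisfies the hypothesis with the same $m$.

By induction the image spans $\Omega(n^{d-3})$ empty red $(d-1)$-simplices. The preimages of the vertices of any such simplex span, together with $p$, an empty red $d$-simplex of $S$. Sum over all red points $p$. Each simplex is counted at most $d+1$ times, which gives $\Omega(n^{d-2})$ simplices.
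\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove existence by induction on $k$. For $k=1$ take $n_0(d,1)=d+1$, since any island with $d+1$ points spans an empty simplex. Let $k>1$, put $m=n_0(d,k-1)$, and call the $k$-th color red.

If some island with at least $m$ points has no red point, then it uses at most $k-1$ colors. By induction it spans a monochromatic simplex that is empty in the island, and hence in $S$. Otherwise Theorem~\ref{thm:red} gives an empty red simplex, provided $n$ is large enough. This defines $n_0(d,k)$.

For the count, cut $S$ by parallel hyperplanes into $\lfloor n/n_0(d,k)\rfloor$ islands with at least $n_0(d,k)$ points each.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:main}, together with the planar results of~\cite{DHKS}, settles the existence question for all $d\geq2$ and all $k$. Every sufficiently large $k$-colored set in general position in $\R^d$ spans an empty monochromatic $d$-simplex if and only if $d\geq3$ or $k\leq2$.

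Our proof is by compactness and gives no explicit bound on $n_0(d,k)$. It also leaves a wide gap in the counting problem. For $k\geq d+1$ the general lower bound is linear, while the upper bound is $O(n^d)$.

\begin{problem}
Fix $d\geq3$ and $k$. Does every large $k$-colored set of $n$ points in general position in $\R^d$ span $\Omega(n^d)$ empty monochromatic $d$-simplices?
\end{problem}

The layers we find may contain only a small fraction of the points. For this reason the proof says nothing about the second conjecture of~\cite{AFHHU}, that every point set in general position in $\R^d$, $d\geq3$, has a triangulation of superlinear size. The following density version of Theorem~\ref{thm:main} lies between the two conjectures.

\begin{problem}
Fix $\delta>0$. If a fraction $\delta$ of a sufficiently large set in general position in $\R^3$ is red, must there be an empty red tetrahedron?
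\end{problem}

\end{document}
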